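\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\F}{{\cal F}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\begin{center}
{\LARGE\bf Cornering the Sigma:\\[2mm] bounds on its two photon width}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\centerline{\bf Abstract}
\vspace{2mm}

{\small
The two photon width of the $\sigma$ is defined at a pole far from the real axis. Its determinations, from the 4.1 keV of 2006 to the present 1.4--2.1 keV, reach that pole with models for the left hand cut and the inelastic region. We replace these models by inequalities. Unitarity for $\gamma\pi\to\gamma\pi$ bounds the effect of all exchanges above 1 GeV, of any spin and parity, in terms of the Baldin sum and its slope in momentum transfer. What remains is an explicit function of two pion polarizabilities. With their central chiral values, and phenomenological estimates of the three constants in the bound, the width lies between 1.57 and 1.99 keV. The error on the quadrupole polarizability, worth a further $\pm0.4$ keV, is not reduced.}

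\parskip=2.5mm

\section{New constraints on the $\sigma$}

The Roy equations locate the $\sigma$-pole to within a few per cent~\cite{ccl}. Pennington~\cite{penn} saw that this also gives access to its coupling to photons. He continued the $\gamma\gamma\to\pi\pi$ amplitude to the pole and found $\Gamma(\sigma\to\gamma\gamma)=4.1\pm0.3$ keV. Most later results are about half of this. Oller, Roca and Schat~\cite{ors} obtained $1.8\pm0.4$ keV. Analyses of the Belle data give $2.08\pm0.20$ keV~\cite{gmm,mous} and $2.05\pm0.21$ keV~\cite{dp14}, while rescattering of the Born term gives about 1.4 keV~\cite{ddv}.

The least model-dependent treatment, and the closest to ours, is that of Hoferichter, Phillips and Schat~\cite{hps}. Their Roy--Steiner equations correlate the width with the dipole and quadrupole polarizabilities of the pion, and yield $1.7\pm0.4$ keV. They represent the Compton channel by a few resonances, and observe that the correlation changes little as these are added. Such a test does not limit the effect of the states left out. These have unknown couplings and arbitrarily high spin, and at a complex energy their kernels grow exponentially with the spin.

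Here we bound that effect, which to our knowledge has not been done before. We use dispersion relations at fixed laboratory angle~\cite{hjs}, together with Martin's idea~\cite{martin} of dominating a partial wave series by one with positive terms. The method applies because the pole position $s_R$ satisfies $|s_R-4m^2|<16m^2$, where $m$ is the pion mass.

We work at lowest order in $\alpha$, with exact isospin, and assume:
\begin{itemize}
\item[(i)] Mandelstam analyticity, as in \cite{hps}, with the subtractions stated below;
\item[(ii)] elastic unitarity for the $S$-wave up to $s_1=36m^2=(837\ {\rm MeV})^2$;
\item[(iii)] that the $\rho$ and $\omega$ saturate $\gamma\pi$ absorption below 1 GeV.
\end{itemize}
No model is made for the spectrum above 1 GeV, or for the phase above $s_1$. Numbers are in GeV units unless stated otherwise.

\section{Two photon amplitude for any spectrum}

Every amplitude, Compton cross-section and polarizability below is the combination $X_{\pi^\pm}+\frac12X_{\pi^0}$. This selects $I=0$ in the $\gamma\gamma$ channel and has positive weights. Let $s$ be the squared $\gamma\gamma$ energy and $t$ the squared Compton energy. The helicity-zero amplitude, divided by $2e^2$, is
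\be
\frac{m^2s}{(t-m^2)(u-m^2)}+s\,f(s,t)\,.
\label{amp}
\ee
The non-Born part of the helicity-two amplitude is likewise $(m^4-tu)\,g(s,t)$. In Compton scattering these are the helicity-flip and non-flip amplitudes. The polarizabilities are defined by~\cite{hps}
\begin{align}
f(s,m^2)&=c_1+c_2s+\dots=\frac{m}{4\alpha}\Big[\alpha_1-\beta_1+\frac{s}{12}(\alpha_2-\beta_2)+\dots\Big],\nonumber\\
g(s,m^2)&=\frac{1}{4\alpha m}\Big[\alpha_1+\beta_1+\frac{s}{12}(\alpha_2+\beta_2)+\dots\Big].
\end{align}

We start with unitarity in the Compton channel. Put $\tau=t-m^2$, and let $\sigma_J^\pm$ be the cross-section for $\gamma\pi\to$ hadrons of spin $J\ge1$ and parity $\pm$. Define positive measures and polynomials
\be
d\nu_J^\pm=\frac{\sigma_J^\pm\,d\tau}{4\pi^2\alpha\,\tau^2}\,,\qquad
Q_J(\xi)=P^{(0,2)}_{J-1}(1+2\xi)=\sum_{n=0}^{J-1}\binom{J-1}{n}\binom{J+1+n}{n}\xi^n .
\ee
A state of definite parity couples to the two photon helicities with equal strength. It therefore contributes $d^J_{11}(\theta)$ to the non-flip amplitude and $\pm d^J_{11}(\pi-\theta)$ to the flip amplitude, with the same weight. The sign is its parity, as in the backward sum rule~\cite{beft,cdg}. Now $d^J_{11}(\theta)=\cos^2\frac\theta2\,Q_J(-\sin^2\frac\theta2)$, while $m^4-tu=\tau^2\cos^2\frac\theta2$ and $s=-(\tau^2/t)\sin^2\frac\theta2$. So the absorptive parts are
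\begin{align}
{\rm Im}_t\,g\;d\tau&=\frac{\pi\tau}{2}\sum_J(d\nu_J^++d\nu_J^-)\,Q_J(st/\tau^2)\,,\nonumber\\
{\rm Im}_t\,f\;d\tau&=\frac{\pi t\tau}{2}\sum_J(d\nu_J^+-d\nu_J^-)\,Q_J(-\cos^2\tfrac\theta2)\,.
\label{abs}
\end{align}

Write $d\nu_J=d\nu_J^++d\nu_J^-$. The unsubtracted fixed-$s$ relation for $g$ reads
$$g(s,m^2)=\sum_J\int d\nu_J\,Q_J(st/\tau^2)\,\frac{2\tau+s}{2\tau+2s}\,,$$
where under an integral $t$ always means $\tau+m^2$. Expanding at $s=0$ gives Baldin's sum rule~\cite{baldin} and its companion,
\be
\frac{\alpha_1+\beta_1}{4\alpha m}=\sum_J\int d\nu_J\,,\qquad
\frac{\alpha_2+\beta_2}{48\alpha m}=\sum_J\int d\nu_J\Big[\frac{t}{\tau^2}Q_J'(0)-\frac1{2\tau}\Big].
\label{sr}
\ee
The heavy spectrum will enter only through two numbers:
\be
b(q)=\sum_J\int_{\tau\ge1}d\nu_J\,Q_J(qt/\tau^2)\,,\qquad b_0=b(m^2)\,,\qquad b_1=b'(q_0)\,.
\label{b}
\ee
Here $q_0=|s_R-4m^2|/4$. With $s_R=0.1203-0.2422\,i$ from \cite{mous}, we have $q_0=3.16\,m^2$. This is below the first singularity in momentum transfer, at $4m^2$, so $b_0$ and $b_1$ are finite.

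Next we turn to $f$. Let $\lambda=(t-m^2)(u-m^2)/s$. In Compton scattering $\lambda=m^2/\sin^2(\theta_{\rm lab}/2)$. In the $\gamma\gamma$ channel, with $z$ the cosine of the scattering angle,
\be
\lambda=m^2z^2+\tfrac14 s(1-z^2)\,.
\ee
At fixed $\lambda\ge m^2$ the left hand cut lies at $s=-\tau^2/(\tau+\lambda)$. It is entirely in the physical Compton region, with
\be
\cos^2\frac\theta2=y\equiv\frac{\lambda-m^2}{\tau+\lambda}\,.
\ee
All these curves pass through $s=0$, $t=u=m^2$, where $f=c_1$, and we subtract once there. The $t$- and $u$-channel Cauchy kernels sum to $(2\tau+s)/(\tau^2+s\tau+s\lambda)$. Removing its value $2/\tau$ at $s=0$ and using Eq.~(\ref{abs}), we obtain
\be
f=c_1+\frac s\pi\int_{4m^2}^\infty\frac{ds'\,\im f(s',\lambda)}{s'(s'-s)}
-\frac s2\sum_J\int(d\nu_J^+-d\nu_J^-)\,k\,Q_J(-y)\,,
\label{idr}
\ee
$$k=\frac{t(\tau+2\lambda)}{\tau^2+s(\tau+\lambda)}\,.$$
The slope of Eq.~(\ref{idr}) at $s=0$, continued to $\lambda=0$, is $c_2$. At that point $k=t/\tau$ and $y=-m^2/\tau$.

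We subtract this slope and average over $z$, denoting the average by $\langle\dots\rangle$. The $S$-wave of Eq.~(\ref{amp}) becomes
\be
\F(s)=B(s)+s^2\big[\phi(s)+\chi(s)\big]+c_1s+c_2s^2+\frac{s^3}{\pi}\int_{4m^2}^\infty\frac{ds'\,\im\F(s')}{s'^3(s'-s)}\,,
\label{sw}
\ee
where, with $\rho(s)=\sqrt{1-4m^2/s}$,
\begin{align}
B(s)&=\frac{2m^2}{s\rho}\ln\frac{1+\rho}{1-\rho}=\int_0^\infty\frac{2m^2\,dx}{\sqrt{x(x+4m^2)}\,(x+s)}\,,\label{born}\\
\phi(s)&=-\frac12\sum_J\int(d\nu_J^+-d\nu_J^-)\Big[\langle k\,Q_J(-y)\rangle-\frac t\tau\,Q_J(m^2/\tau)\Big].
\end{align}
The term $\chi$ comes from the absorptive parts of the higher helicity-zero $\gamma\gamma\to\pi\pi$ waves $\F_\ell$. With $z'^2=(s'-4\lambda)/(s'-4m^2)$,
\be
\chi(s)=\sum_{\ell\ge2}\frac{2\ell+1}{\pi}\int\frac{ds'\,\im\F_\ell}{s'^2}
\Big[\frac{\langle P_\ell(z')\rangle}{s'-s}-\frac{P_\ell(z')|_{\lambda=0}}{s'}\Big].
\label{chi}
\ee
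For $\ell=2$ the bracket is just $-2m^2/[s'(s'-4m^2)]$, so the $D$-wave almost drops out. Both $\phi$ and $\chi$ are real for $4m^2\le s\le s_1$.

We now split $\phi=\phi_V+\phi_1+\phi_2$. The vector mesons, of total strength $\nu_V$, give $\phi_V=\frac12\nu_V(\langle k\rangle-t/\tau)$. The heavy states give
\begin{align}
\phi_1&=-\frac12\sum_J\int_{\tau\ge1}(d\nu_J^+-d\nu_J^-)\,Q_J(m^2/\tau)\,\big(\langle k\rangle-t/\tau\big)\,,\nonumber\\
\phi_2&=-\frac12\sum_J\int_{\tau\ge1}(d\nu_J^+-d\nu_J^-)\,\big\langle k\,[Q_J(-y)-Q_J(m^2/\tau)]\big\rangle\,.
\end{align}

The function $\phi_1$ is a superposition of spin-one kernels with total absolute weight at most $b_0$. The angular average gives
$$s^2\langle k\rangle=2ts-\frac{2t\tau}{\rho}\ln\frac{2\tau+s+s\rho}{2\tau+s-s\rho}\,.$$
The only cut of $\langle k\rangle$ is $s\le-\tau^2/t$, and Cauchy's theorem then gives
\be
\langle k\rangle-\frac t\tau=\frac{2m^2t}{3\tau^2}-2t\tau\int_{\tau^2/t}^\infty\frac{dx}{\rho(-x)\,x^3}\,\frac{s}{x+s}\,.
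\label{k1}
\ee

The growth with spin is contained in $\phi_2$. We show that
\be
|\phi_2(s)|\le\frac{b_1}{12}\,\big(|s|+2m^2\big)\qquad\mbox{for real }s\ge4m^2\mbox{ and for }s=s_R\,.
\label{key}
\ee
The segment from $-y$ to $m^2/\tau$ has length $|\lambda|\,t/(\tau|\tau+\lambda|)$, and $\langle|\lambda|\rangle\le(|s|+2m^2)/6$. By the definition of $b_1$, it is therefore enough to prove that on this segment
\be
\Big|\frac{k\,\tau}{\tau+\lambda}\,Q_J'(\xi)\Big|\le Q_J'(q_0t/\tau^2)\,.
\label{seg}
\ee

First take $s=s_R$. Then $\re\lambda>0$ and $|\lambda-m^2|\le q_0$, so $|\xi|\le q_0/\tau$ along the segment. Since $Q_J$ has positive coefficients, $|Q_J'(\xi)|\le Q_J'(q_0t/\tau^2)$. Moreover $|\lambda|\le0.068$ and $\re(s_R\lambda)\ge-0.0111$. Hence for $\tau\ge1$
$$|\tau^2+s_R(\tau+\lambda)|\ge\tau^2+0.109\,\tau\,,\qquad
t\tau\Big|\frac{\tau+2\lambda}{\tau+\lambda}\Big|\le t(\tau+0.068)\le\tau^2+0.089\,\tau\,.$$
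Thus $|k\tau/(\tau+\lambda)|\le1$, which proves Eq.~(\ref{seg}). The same domination of $Q_J'$ makes the series converge uniformly on the half-disc $\re s\ge4m^2$, $|s-4m^2|\le4q_0$. So $\phi(s_R)$ is indeed the analytic continuation from the real axis.

Now take real $s\ge4m^2$. Then $m^2\le\lambda\le s/4$, so $0<k\le t/(\tau+2\lambda)$. The part of the segment with $\xi\ge0$ is dominated as before. For $-1<\xi<0$, note that $Q_J'(\xi)$ is proportional to $P^{(1,3)}_{J-2}(1+2\xi)$. Up to a phase, $(1+\xi)^{3/2}Q_J'(\xi)/Q_J'(0)$ is a zonal spherical function of $U(3)/U(2)$~\cite{folland}. Being a diagonal element of a unitary matrix, it has modulus at most one. As $1-y=t/(\tau+\lambda)$, the left side of Eq.~(\ref{seg}) is at most the right side times
$$\frac{t}{\tau+2\lambda}\,\frac{\tau}{\tau+\lambda}\Big(\frac{\tau+\lambda}{t}\Big)^{3/2}
\le\frac{\sqrt{\tau(\tau+\lambda)}}{\tau+2\lambda}\le1\,.$$
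This completes the proof of Eq.~(\ref{key}).

It remains to impose Watson's theorem, which we do with a finite matching point, as in \cite{hps}. With $\delta$ the $I=0$ $S$-wave $\pi\pi$ phase-shift, define the inverse Omn\`es function
\be
D(s)=\exp\Big[-\frac s\pi\int_{4m^2}^{s_1}\frac{ds'\,\delta(s')}{s'(s'-s)}\Big]
=D_\infty+\frac1\pi\int_{4m^2}^{s_1}\frac{ds'\,\im D(s')}{s'-s}\,.
\label{D}
\ee
Since $0\le\delta<\pi$, we have $\im D\le0$, and so $1\le D(-x)\le D_\infty$ for $x\ge0$.

By Eq.~(\ref{sw}), $U=\F-B-s^2(\phi+\chi)$ has only a right hand cut and begins as $c_1s+c_2s^2$. Below $s_1$ the product $\F D$ is real, so $\im(UD)=-[B+s^2(\phi+\chi)]\,\im D$. Above $s_1$ it is $D$ that is real, so $\im(UD)=D\,\im\F$. A thrice subtracted dispersion relation for $UD$ then gives
\be
\F=B+\frac{c_1s+[c_2+c_1D'(0)]s^2+T_3}{D}+{\cal K}[\phi+\chi]+R\,.
\label{master}
\ee
Here $T_3$ is $T$ minus its Taylor polynomial of degree two at $s=0$, and
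\begin{align}
T(s)&=-\frac1\pi\int_{4m^2}^{s_1}\frac{ds'\,B(s')\,\im D(s')}{s'-s}\,,\nonumber\\
{\cal K}[\phi](s)&=s^2\phi(s)-\frac{s^3}{\pi D(s)}\int_{4m^2}^{s_1}\frac{ds'\,\phi(s')\,\im D(s')}{s'(s'-s)}\,,\\
R(s)&=\frac{s^3}{\pi D(s)}\int_{s_1}^\infty\frac{ds'\,D(s')\,\im\F(s')}{s'^3(s'-s)}\,.\nonumber
\end{align}
Equation~(\ref{D}) implies ${\cal K}[1]=s^2/D(s)$ and ${\cal K}[s/(x+s)]=s^3D(-x)/[(x+s)D(s)]$. Applying this to Eq.~(\ref{k1}), with $x=\tau^2/(tv)$,
\be
K_\tau\equiv{\cal K}\Big[\langle k\rangle-\frac t\tau\Big]
=\frac{s^2}{D}\,\frac{2m^2t}{3\tau^2}-\frac{s^3}{D}\,\frac{2t^4}{\tau^5}\int_0^1\frac{dv\,v^2\,D(-x)}{\rho(-x)\,(1+s/x)}\,.
\label{Kt}
\ee

\section{Two photon width of the $\sigma$}

We use the pole definition of the width~\cite{penn}, normalised as in \cite{mous}. The hadronic partial wave $t_0^0$ and the two photon wave $h=4e^2\F/\sqrt3$ pass to the second sheet on division by the $S$-matrix element $S(s)$. This vanishes at $s_R$, where $|t_0^0|=1/|2\rho|$. The residues of $32\pi t_0^0/S$ and $h/S$ define $g_\pi^2$ and $g_\pi g_\gamma$. Hence
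\be
\Gamma(\sigma\to\gamma\gamma)=\frac{|g_\gamma|^2}{16\pi M_\sigma}
=\frac{\alpha^2}{3M_\sigma}\Big|\frac{\rho(s_R)\,\F(s_R)^2}{S'(s_R)}\Big|
=16.48\,|\F(s_R)|^2\ {\rm keV}.
\ee
We have inserted the Roy equation values $\sqrt{s_R}=442-274\,i$ MeV and $|S'(s_R)|=2.324$~\cite{mous}, with $m=139.57$ MeV.

For the phase we take a rational form, in the spirit of Bargmann's Jost functions~\cite{barg}:
\be
D(s)=\frac1N\Big[w+a+\frac{r}{w+c}\Big],\qquad w=\sqrt{\frac{4m^2-s}{36m^2-s}}\,,
\label{rat}
\ee
with $a=0.445$, $r=0.156$, $c=0.54$ and $N=0.95696$. This has no zeros on the first sheet, $\re w>0$, so it is of the form (\ref{D}). It has $D'(0)=-1.580$ and $D_\infty=1.616$. Its phase follows the Roy solution of \cite{cgl} closely:
\begin{center}
\begin{tabular}{l|cccccc}
$\sqrt s$ (MeV)&312&395&483&558&684&790\\ \hline
$\delta$ from \cite{cgl}&$7.5^\circ$&$20.8^\circ$&$36.7^\circ$&$49.6^\circ$&$67.7^\circ$&$80.6^\circ$\\
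$-\arg D$&$7.5^\circ$&$20.8^\circ$&$36.8^\circ$&$49.8^\circ$&$67.7^\circ$&$80.0^\circ$
\end{tabular}
\end{center}
Its second sheet zero, which was not fitted, lies at $445-276\,i$ MeV.

The Born rescattering can now be integrated exactly. By Eqs.~(\ref{born}) and (\ref{D}), $T(s)$ is the $x$-integral in Eq.~(\ref{born}) with the extra factor $D(-x)-D(s)$. The substitution $w(-x)=\frac13\cosh\eta$ gives
\be
T(s)=\frac{1-w^2}{\sqrt8\,N}\Big[E(w)-r\,\frac{E(w)-E(c)}{c^2-w^2}\Big],
\ee
$$E(w)=\int_0^{{\rm arccosh}\,3}\frac{d\eta}{\cosh\eta+3w}=\frac{1}{\sqrt{9w^2-1}}\,{\rm arccosh}\,\frac{9w+1}{3w+3}\,.$$
Near the origin $T=0.19123+0.04951\,(s/4m^2)+0.01912\,(s/4m^2)^2+\dots$ At $s=s_R$,
\begin{align*}
w&=0.4882+0.3903\,i\,,& D&=1.1137+0.3553\,i\,,\\
B&=0.3009+0.3112\,i\,,& T_3&=0.0030+0.2222\,i\,,\\
s^2/D&=0.06256\,e^{i\,215.1^\circ},& s^3/D&=0.01692\,e^{i\,151.5^\circ}.
\end{align*}

A narrow vector meson has strength $6\,\Gamma(V\to\pi\gamma)M_V^3/(\alpha\tau^4)$. We take 725 keV for the $\omega$, with isospin weight $\frac12$, and 68 keV for the $\rho$, with weight $\frac32$. This gives $\nu_V=1.50$ at $\tau\simeq0.59$. The smooth integral in Eq.~(\ref{Kt}) is $0.355+0.094\,i$ by the two-point Gauss rule with weight $v^2$. So ${\cal K}[\phi_V]=0.0166-0.0048\,i$.

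Let $d_1=\alpha_1-\beta_1$ and $d_2=\alpha_2-\beta_2$, in units of $10^{-4}$ fm$^3$ and $10^{-4}$ fm$^5$. Write the sum of the known terms in Eq.~(\ref{master}) as $(X+iY)\,n$, with $n=e^{i\,56.5^\circ}$. Then
\begin{align}
X&=0.3263-0.00493\,(d_1-4.75)-0.00776\,(d_2-34.1)\,,\nonumber\\
Y&=0.0006-0.01192\,(d_1-4.75)+0.00304\,(d_2-34.1)\,.
\label{XY}
\end{align}
To first order the width feels only the component of a correction along $n$. The unknown terms mostly carry the factor $s^3/D$, which lies at $95^\circ$ to $n$. We therefore bound both the component along $n$ and the modulus of each of them.

\noindent{\it The term $\phi_1$.} For $\tau\ge1$ we have $2t^4/\tau^5\le2.161$, $1/x\le1.02\,v$ and $|1+s_R/x|\ge1$. It follows that
$$0\le-\re\frac{e^{i\,95^\circ}}{1+s_R/x}\le0.088+0.257\,v\,.$$
So the second term of Eq.~(\ref{Kt}) has a component along $n$ between 0 and
$$0.01692\times2.161\times1.616\times\Big(\frac{0.088}{3}+\frac{0.257}{4}\Big)<0.0056\,.$$
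That of the first term lies between $-0.0008$ and 0. The same estimates give $|K_\tau|<0.021$. Hence ${\cal K}[\phi_1]$ is at most $0.0028\,b_0$ along $n$, and at most $0.011\,b_0$ in modulus.

\noindent{\it The term $\phi_2$.} By Eq.~(\ref{key}), $|s_R^2\,\phi_2(s_R)|\le0.00189\,b_1$. In the integral $\phi_2$ is real, and the phase of the kernel relative to $n$ runs from $-5^\circ$ to $73^\circ$. Its component along $n$ is thus positive, and the extreme is reached when Eq.~(\ref{key}) is saturated. By Eq.~(\ref{D}) the integral term is then
$$\frac{b_1}{12}\,\frac{s_R^3}{D}\Big[D_\infty-D+\frac{2m^2(1-D)}{s_R}\Big]=0.00094\,b_1\,e^{i\,59^\circ}\,n\,.$$
Dividing this modulus by $\cos39^\circ$, where $39^\circ$ is half the spread of phases, bounds the integral of the absolute value. Altogether ${\cal K}[\phi_2]$ is at most $0.0024\,b_1$ along $n$, and at most $0.0031\,b_1$ in modulus.

\noindent{\it The term $R$.} Let $|\im\F|\le F_m$ above $s_1$, and put $v=s_1/s'$. Then
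$$R=\frac{s_R^3}{\pi s_1^3\,D(s_R)}\int_0^1\frac{dv\,v^2\,D(s')\,\im\F(s')}{1-vs_R/s_1}\,.$$
Here $0<ND(s')\le(1-v)^{-1/2}+0.547$ and $|1-vs_R/s_1|^2\ge0.805$. Also $\re[e^{i\,95^\circ}(1-vs_R^*/s_1)]=0.359\,v-0.088$. The integrals needed are elementary:
$$\int_0^1dv\,v^2\big[(1-v)^{-1/2}+0.547\big]\times\big\{\,|0.359\,v-0.088|\,,\ 1\,\big\}=\{0.268\,,\ 1.249\}\,.$$
So $R$ is at most $0.0055\,F_m$ along $n$, and at most $0.023\,F_m$ in modulus.

\noindent{\it The term $\chi$.} Let $|\chi|\le\chi_m$ at $s_R$ and on $[4m^2,s_1]$. The argument used for $\phi_2$ gives
$$|{\cal K}[\chi]|\le|s_R|^2\Big[1+\frac{|1-D|}{|D|\cos39^\circ}\Big]\chi_m<0.11\,\chi_m\,.$$

Collecting these, we have our main result. Provided $X\ge\epsilon$,
\be
(X-\epsilon)^2\;\le\;\frac{\Gamma(\sigma\to\gamma\gamma)}{16.48\ {\rm keV}}\;\le\;(X+\epsilon)^2+(|Y|+\epsilon')^2\,,
\label{main}
\ee
\begin{align*}
\epsilon&=0.0028\,b_0+0.0024\,b_1+0.0055\,F_m+0.11\,\chi_m\,,\\
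\epsilon'&=0.011\,b_0+0.0031\,b_1+0.023\,F_m+0.11\,\chi_m\,.
\end{align*}
This holds whatever the number, widths, spins and parities of the heavy states, and whatever the phase of $\F$ above 837 MeV.

Equation~(\ref{main}) follows from assumptions (i)--(iii) and the $\pi\pi$ input. The values we now insert for its constants are phenomenological estimates, and the bound is easily rescaled if they change.

Two loop chiral perturbation theory gives $\alpha_1+\beta_1\simeq0.7$ for our combination~\cite{gis}, and the dispersive analysis of \cite{dp16} gives 0.56. Allowing up to 0.9, the first sum rule in Eq.~(\ref{sr}) gives $b(0)\le1.38$. For $\alpha_2+\beta_2$ the chiral and dispersive values are 0.02 and 0.04~\cite{gis,fk}. Allowing up to 0.05, the second sum rule gives
$$b'(0)\le0.34+\frac{\nu_V}{2\times0.59}+\frac{b(0)}{2}\simeq2.3\,.$$
We allow $b'$ to grow by 30\% between 0 and $q_0$, as it would for a diffraction peak with an amplitude slope of about 4 GeV$^{-2}$. So we take $b_1=3$. Since $b_0\le b(0)+m^2b_1$, we take $b_0=1.5$.

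The isoscalar $S$-wave cross-section is $4\pi\alpha^2\rho|\F|^2/3s$. We take $F_m=1$, which corresponds to 83 nb at 1 GeV. For comparison, an $f_0(980)$ of width 50 MeV and two photon width 0.3 keV peaks at about 60 nb. The weight in $R$ is concentrated below 1 GeV, so higher energies matter little.

Lastly, if a tenth of the $f_2(1270)$ signal has helicity zero, Eq.~(\ref{chi}) gives $|\chi|\simeq0.003$. This shifts $\F$ by $2\times10^{-4}$. We neglect it, together with the helicity-zero absorptive parts for $\ell\ge4$.

With these values $\epsilon=0.017$ and $\epsilon'=0.049$. The inputs of \cite{hps} are $d_1=5.7-\frac12(1.9)$ and $d_2=15.3+\frac12(37.6)$, for which
\be
1.57\ {\rm keV}\;\le\;\Gamma(\sigma\to\gamma\gamma)\;\le\;1.99\ {\rm keV}\,.
\label{num}
\ee
This is a worst case range, with all the unknown terms added linearly. The $\pi\pi$ input is held fixed; its effect on the width is estimated in \cite{mous} to be $^{+0.07}_{-0.04}$ keV. Other published polarizabilities give the following widths, in keV:
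\begin{center}
\begin{tabular}{l|cc|cc|c}
input&$d_1$&$d_2$&known terms&allowed range&published width\\ \hline
\cite{hps}&4.75&34.1&1.75&1.57--1.99&$1.7\pm0.4$ \cite{hps}\\
\cite{gmm}&4.08&30.75&2.08&1.88--2.33&$2.08\pm0.20$ \cite{mous}\\
\cite{dp16}&3.55&26.0&2.57&2.35--2.86&--
\end{tabular}
\end{center}
The first two rows check the calculation. Equation~(\ref{XY}) reproduces both the Roy--Steiner and the coupled-channel result, with nothing adjusted to either. The difference between those two determinations is thus accounted for by their polarizabilities.

The table also shows the limit of what has been achieved. An error of $\pm5$ in $d_2$ moves the width by $\pm0.4$ keV, and our argument does not determine $d_2$. The total error is therefore no smaller than in \cite{hps}. What is new is that the dependence on the unknown spectrum, previously judged from models, is bounded at about $\pm0.2$ keV. Any better value of $d_2$ now translates into a better width, with no need to know the heavy resonances individually.

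Finally, with the chiral value of $d_1$, Eq.~(\ref{main}) allows a width of 4.1 keV only if $d_2<16$. That is far below every entry in the table. No heavy exchanges or inelastic phase within the limits above can restore the value found in \cite{penn}, on which its case for a $\bar uu$, $\bar dd$ composition rested.

\end{document}
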